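\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\io}{\int_\Omega}
\newcommand{\iq}{\iint_{Q_T}}
\newcommand{\Tm}{T_{\max,\e}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title[Chemotaxis-Navier-Stokes system with weak diffusion]
{Global solvability of the three-dimensional chemotaxis-Navier-Stokes system with arbitrarily weak nonlinear diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study a class of chemotaxis-Navier-Stokes systems which contains
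\[
\left\{\begin{array}{l}
n_t+u\cdot\nabla n=\Delta n^m-\nabla\cdot(n\chi(c)\nabla c),\\
c_t+u\cdot\nabla c=\Delta c-nf(c),\\
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,\qquad\nabla\cdot u=0,
\end{array}\right.
\]
in a smooth bounded domain $\Omega\subset\R^3$. Global weak solutions are known for $m>\frac23$. Under the same structural conditions on $\chi$ and $f$, we construct global solutions with large data for every $m\in(0,1]$, and for diffusivities of arbitrarily fast decay. They satisfy the full weak formulation, with the integral of the flux $nu$ taken as a limit of truncations. We prove that $nu$ is integrable, up to the boundary, away from the interior and boundary critical points of $\Phi\in C^1(\bar\Omega)$. For uniform gravity this gives distributional solutions, and in a strictly convex container only two boundary points are exceptional. For $m\ge\frac23$, endpoint included, no point is exceptional.
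\end{abstract}
\maketitle

\section{Introduction}

Aerobic bacteria suspended in water swim up the gradient of the oxygen which they consume. Being heavier than water, they also set it in motion, and the flow in turn carries both cells and oxygen. Tuval et al.\ \cite{Tuval} modelled this feedback. With the density-dependent cell diffusion considered in \cite{DFLM}, their model reads
\begin{equation}\label{CNS}
\left\{\begin{array}{ll}
n_t+u\cdot\nabla n=\nabla\cdot(D(n)\nabla n)-\nabla\cdot(n\chi(c)\nabla c),&x\in\Omega,\ t>0,\\[1mm]
c_t+u\cdot\nabla c=\Delta c-nf(c),&x\in\Omega,\ t>0,\\[1mm]
u_t+\kappa(u\cdot\nabla)u=\Delta u+\nabla P+n\nabla\Phi,&x\in\Omega,\ t>0,\\[1mm]
\nabla\cdot u=0,&x\in\Omega,\ t>0.
\end{array}\right.
\end{equation}
Here $n$ is the cell density, $c$ the oxygen concentration, $u$ the velocity and $P$ the pressure. The sensitivity $\chi$, the consumption rate $f$, the potential $\Phi$ and the number $\kappa\in\R$ are given.

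For $D\equiv1$, the large-data theory rests on an entropy inequality which goes back to Duan, Lorz and Markowich \cite{DLM}. In convex domains Winkler obtained global classical solutions in two dimensions \cite{W12} and global weak solutions in three \cite{W16}. Jiang, Wu and Zheng \cite{JWZ} adapted the entropy inequality to non-convex domains. Recently, Shi, Wang and Yang \cite{SWY} proved global regularity for the prototypical system in $\R^3$ with $\kappa=0$, and Chen and Yu \cite{CY} constructed partially regular solutions of the full system in a half-space.

For $D(s)\simeq s^{m-1}$, most work concerns the Stokes case with $m>1$; see \cite{DFLM,TW,Jin,W22}. For the full three-dimensional system, Zhang and Li \cite{ZL} stated the existence of global weak solutions in convex domains when $m\ge\frac23$, and asked whether this bound is optimal. Mizukami \cite{Miz} observed that their argument misses the endpoint, and gave a corrected proof for $m>\frac23$ in general smooth domains. He also reached all $m>0$ after adding a damping term $-\mu n^\alpha$ with $\alpha>\frac43$ to the first equation (see \cite{KM} for $\alpha=2$). We know of no result for $m\le\frac23$ without damping, in any solution class.

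The exponent $\frac23$ is the smallest one for which the entropy dissipation bounds $n$ in $L^2_tL^{6/5}_x$. This bound serves two purposes in \cite{ZL,Miz}: it controls the work of the force $n\nabla\Phi$, and it makes $nu$ integrable. The aim of this paper is to do without it. We impose
\begin{equation}\label{bc}
D(n)\frac{\partial n}{\partial\nu}=\frac{\partial c}{\partial\nu}=0,\quad u=0\quad\mbox{on }\partial\Omega,\qquad (n,c,u)|_{t=0}=(n_0,c_0,u_0),
\end{equation}
where
\begin{equation}\label{data}
0\le n_0\in L\log L(\Omega),\qquad 0\le c_0\in L^\infty(\Omega),\quad\sqrt{c_0}\in W^{1,2}(\Omega),\qquad u_0\in L^2_\sigma(\Omega).
\end{equation}
The diffusivity need only be positive and satisfy an upper bound: for some $m\in(0,1]$ and $D_2>0$,
\begin{equation}\label{D}
D\in C^0((0,\infty)),\qquad 0<D(s)\le D_2(1+s^{m-1})\quad\mbox{for all }s>0.
\end{equation}
For the other coefficients we keep the hypotheses of \cite{ZL}, namely
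\begin{equation}\label{coef}
0<\chi\in C^2([0,\infty)),\qquad f\in C^1([0,\infty)),\quad f(0)=0,\qquad\Phi\in W^{1,\infty}(\Omega),
\end{equation}
and, with $g:=f/\chi$,
\begin{equation}\label{struct}
g'>0,\qquad g\mbox{ is concave},\qquad(\chi f)'\ge0\qquad\mbox{on }[0,\infty).
\end{equation}
When $\Phi\in C^1(\bar\Omega)$, its critical set is the compact set
\[
\Sigma:=\{x\in\Omega:\nabla\Phi(x)=0\}\cup\{x\in\partial\Omega:\nabla\Phi(x)\in\R\nu(x)\}.
\]

Our solutions obey the usual weak formulation of \eqref{CNS}--\eqref{bc}, for all the usual test functions, with one convention. The integral $\iint nu\cdot\nabla\phi$ stands for $\lim_{k\to\infty}\iint\min\{n,k\}u\cdot\nabla\phi$. This is the Lebesgue integral whenever the latter exists.

\begin{thm}\label{main}
Let $\Omega\subset\R^3$ be a bounded domain with smooth boundary, let $\kappa\in\R$, and assume \eqref{data}--\eqref{struct}. Then \eqref{CNS}--\eqref{bc} has a global weak solution with truncated transport in the sense of Definition \ref{def}. It conserves mass, and for all $T>0$
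\begin{gather*}
n\in L^\infty(0,T;L\log L(\Omega)),\qquad n\sqrt c\in L^2(\Omega\times(0,T)),\qquad c\in L^2(0,T;W^{2,2}(\Omega)),\\
c^{\frac14}\in L^4(0,T;W^{1,4}(\Omega)),\qquad u\in L^\infty(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;W^{1,2}_0(\Omega)).
\end{gather*}
Moreover, the following hold.
\begin{enumerate}
\item[(i)] If $\Phi\in C^1(\bar\Omega)$, then $nu\in L^1(E\times(0,T))$ for every compact set $E\subset\bar\Omega\setminus\Sigma$.
\item[(ii)] If $D(s)\ge D_1s^{m-1}$ for some $D_1>0$ and all $s>0$, then $n^{\frac m2}\in L^2(0,T;W^{1,2}(\Omega))$. If in addition $m\ge\frac23$, then $nu\in L^1(\Omega\times(0,T))$, so that $(n,c,u)$ is a global weak solution.
\end{enumerate}
\end{thm}

The physically relevant case is an immediate consequence of (i).

\begin{cor}
Let $\nabla\Phi$ be a nonzero constant vector. Then for every $m\in(0,1]$ the solution in Theorem \ref{main} satisfies \eqref{CNS} in the sense of distributions in $\Omega\times(0,\infty)$, all products being locally integrable. If $\Omega$ is strictly convex, then $nu$ is also integrable near every point of $\partial\Omega$ except possibly the highest and the lowest one.
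\end{cor}

\begin{rem}
(i) Condition \eqref{D} admits $D(s)=ms^{m-1}$ for all $m\in(0,1]$, and also $D(s)=(1+s)^{-p}$ for any $p\ge0$, or $D(s)=e^{-s}$. The range $m>1$ is covered by \cite{Miz}.

(ii) For $m<\frac23$ we do not prove that $nu$ is integrable near $\Sigma$, and $\Sigma$ is never empty. This is the one requirement of the definition in \cite{ZL} which remains open in that range. Test functions are not required to vanish on $\Sigma$, so no mass is lost or created there.
\end{rem}

The proof has three main steps. First, we add $\int nc$ and the potential energy $-\int n\Phi$ to the entropy, which yields an energy inequality that needs no lower bound for $D$. Each of these terms has been used before: see \cite{W22} for multiplicative functionals, and \cite{DLM,KS} for the potential energy. Second, the resulting $L^2$ bound for $n\sqrt c$ sharpens the $L\log L$ estimate just enough to bound the buoyancy-driven part of $u$ in a scaling-critical norm. Third, we test the equation for that part with a solenoidal field which depends linearly on $n$ and points along $\nabla\Phi$ where it is large. Because $n\ge0$, this bounds $n$ locally in $L^2_tW^{-1,2}_x$. The field is assembled from Bogovskii's kernel \cite{Bog}, and the idea is reminiscent of the pressure estimates for compressible flow \cite{Lions}.

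Section 2 introduces the regularized problems, Section 3 contains the energy inequality, and Section 4 shows that the regularized solutions are global. The second and third steps are carried out in Sections 5 and 6. We pass to the limit in Section 7.

\emph{Notations.} We write $Q_T:=\Omega\times(0,T)$ and $\|\cdot\|_p:=\|\cdot\|_{L^p(\Omega)}$. The spaces $L^2_\sigma(\Omega)$ and $V$ are the closures of the solenoidal fields of class $C_0^\infty(\Omega)$ in $L^2$ and $W^{1,2}$. The Helmholtz projection is $\mathcal P$, and $A=-\mathcal P\Delta$ is the Stokes operator \cite{Sohr}. Except in Section 4, constants do not depend on $\e$; those denoted by $C_T$ may depend on $T$.

\section{Regularized problem}

We use a variant of the approximation in \cite{W16,ZL}. For $\e\in(0,1)$ put
\[
F_\e(s):=\frac{s}{1+\e s},\qquad\sigma_\e(s):=sF_\e'(s),\qquad Y_\e:=(1+\e A)^{-1}.
\]
Then, for $s\ge0$,
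\begin{equation}\label{F}
0\le\sigma_\e\le F_\e\le\min\{s,\e^{-1}\},\qquad0<F_\e'\le1,\qquad0\le-sF_\e''\le2F_\e'.
\end{equation}
With $s_\e:=\min\{\max\{s,\e\},\e^{-1}\}$, choose $D_\e\in C^\infty([0,\infty))$ such that $|D_\e(s)/D(s_\e)-1|\le\frac\e2$. Each $D_\e$ lies between two positive constants, $D_\e\to D$ locally uniformly in $(0,\infty)$, and
\begin{equation}\label{De}
D_\e(s)\le C(1+s^{m-1}),\qquad sD_\e(s)\le C(1+s).
\end{equation}
Choose $\Phi_\e\in C^\infty(\bar\Omega)$, bounded in $W^{1,\infty}(\Omega)$, with $\nabla\Phi_\e\to\nabla\Phi$ a.e., and uniformly if $\Phi\in C^1(\bar\Omega)$. Using the Neumann heat semigroup, set
\[
n_{0\e}:=\e+e^{\e\Delta}n_0,\qquad c_{0\e}:=(\e+e^{\e\Delta}\sqrt{c_0})^2,\qquad u_{0\e}:=e^{-\e A}u_0.
\]
These converge to the given data in $L^1(\Omega)$. By Jensen's inequality and contractivity of the semigroups,
\begin{equation}\label{init}
\io n_{0\e}\ln^+n_{0\e}+\|\nabla\sqrt{c_{0\e}}\|_2+\|u_{0\e}\|_2\le C,\qquad c_{0\e}\le M:=(1+\|c_0\|_\infty^{1/2})^2.
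\end{equation}
We consider
\begin{equation}\label{R}
\left\{\begin{array}{l}
n_{\e t}+\nabla\cdot(n_\e u_\e+J_\e)=0,\qquad J_\e:=-D_\e(n_\e)\nabla n_\e+\sigma_\e(n_\e)\chi(c_\e)\nabla c_\e,\\[1mm]
c_{\e t}+u_\e\cdot\nabla c_\e=\Delta c_\e-F_\e(n_\e)f(c_\e),\\[1mm]
u_{\e t}+\kappa(Y_\e u_\e\cdot\nabla)u_\e=\Delta u_\e+\nabla P_\e+n_\e\nabla\Phi_\e,\qquad\nabla\cdot u_\e=0,\\[1mm]
\partial_\nu n_\e=\partial_\nu c_\e=0,\quad u_\e=0\quad\mbox{on }\partial\Omega,\qquad(n_\e,c_\e,u_\e)|_{t=0}=(n_{0\e},c_{0\e},u_{0\e}).
\end{array}\right.
\end{equation}
This problem is non-degenerate, and its local theory follows from the standard fixed point argument; see \cite[Lemma 2.1]{W12} and \cite[Lemma 2.1]{Miz}.

\begin{lem}\label{local}
Let $X:=C^0(\bar\Omega)\times W^{1,4}(\Omega)\times D(A^{4/5})$. For each $\e$ there exist $\Tm\in(0,\infty]$ and a classical solution
\[
(n_\e,c_\e,u_\e)\in C^0([0,\Tm);X)\cap C^{2,1}(\bar\Omega\times(0,\Tm))
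\]
of \eqref{R} with $n_\e,c_\e>0$ in $\bar\Omega\times[0,\Tm)$. If $\Tm<\infty$, the solution is unbounded in $X$ as $t\to\Tm$.
\end{lem}

Integration of the first equation and the maximum principle give
\begin{equation}\label{basic}
\io n_\e=\io n_0+\e|\Omega|,\qquad0<c_\e\le M.
\end{equation}
We shall use freely that $g'(s)$, $g(s)/s$ and $f(s)/s$ lie between positive constants for $s\in(0,M]$. In the proofs of Sections 3--6 we omit the index $\e$, and write $F=F_\e(n_\e)$, $D=D_\e(n_\e)$, $g=g(c_\e)$, and so on.

\section{An energy-type inequality}

Put
\[
\mathcal E_\e:=\io n_\e\ln n_\e+\frac12\io\frac{|\nabla c_\e|^2}{g(c_\e)},\qquad
\cH_\e:=\io\frac{D_\e(n_\e)}{n_\e}|\nabla n_\e|^2+\io\frac{|D^2c_\e|^2}{c_\e}+\io\frac{|\nabla c_\e|^4}{c_\e^3}.
\]
The first lemma is the known entropy inequality \cite{W12,W16,JWZ,Miz}. We recall its proof to show that it holds under our hypotheses.

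\begin{lem}\label{ent}
There is $K\ge1$ such that $\mathcal E_\e'+\frac1K\cH_\e\le K\|\nabla u_\e\|_2^2+K$ on $(0,\Tm)$.
\end{lem}

\begin{proof}
Let $L:=\Delta c/g-g'|\nabla c|^2/(2g^2)$. Integration by parts gives
\begin{align*}
\frac d{dt}\io n\ln n&=-\io\frac Dn|\nabla n|^2-\io F\big(\chi\Delta c+\chi'|\nabla c|^2\big),\\
\frac12\frac d{dt}\io\frac{|\nabla c|^2}g&=-\io Lc_t=-\io L\Delta c+\io FfL-\io\frac1g\nabla c\cdot(\nabla c\cdot\nabla)u.
\end{align*}
Since $f=\chi g$, the terms containing $F$ add up to $-\io F\frac{(\chi f)'}{2f}|\nabla c|^2\le0$.

Let $z:=\int_1^c ds/g(s)$, so that $\nabla c=g\nabla z$ and $L=\Delta z+\frac12g'|\nabla z|^2$. If $g$ is smooth, the identity $\nabla z\cdot\nabla\Delta z=\frac12\Delta|\nabla z|^2-|D^2z|^2$ and a density argument show that
\[
\io L\Delta c=\io g|D^2z|^2-\frac12\io g^2g''|\nabla z|^4-\frac12\int_{\partial\Omega}g\,\partial_\nu|\nabla z|^2.
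\]
As $\partial_\nu z=0$, we have $\partial_\nu|\nabla z|^2\le C|\nabla z|^2$ on $\partial\Omega$ \cite{MS}. Hence
\[
\io L\Delta c\ge\io g|D^2z|^2-C\int_{\partial\Omega}\frac{|\nabla c|^2}c,
\]
and this inequality extends to concave $g\in C^1$ by mollification. Next,
\[
\io gg'|\nabla z|^4=-\io g\,\nabla\cdot(|\nabla z|^2\nabla z)\le4\Big(\io g|D^2z|^2\Big)^{\frac12}\Big(\io g|\nabla z|^4\Big)^{\frac12}.
\]
Together with $D^2c=gD^2z+gg'\nabla z\otimes\nabla z$, this yields
\[
\cH^c:=\io\frac{|D^2c|^2}c+\io\frac{|\nabla c|^4}{c^3}\le C\io g|D^2z|^2.
\]
Finally, the trace inequality in $W^{1,1}(\Omega)$, Young's inequality and $c\le M$ give, for every $\eta>0$,
\begin{gather*}
\int_{\partial\Omega}\frac{|\nabla c|^2}c\le C\io\Big(\frac{|\nabla c|^2}c+\frac{|\nabla c||D^2c|}c+\frac{|\nabla c|^3}{c^2}\Big)\le\eta\cH^c+C_\eta,\\
\io\frac{|\nabla c|^2}g|\nabla u|\le\eta\cH^c+C_\eta\|\nabla u\|_2^2.
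\end{gather*}
It remains to take $\eta$ small.
\end{proof}

The consumption term provides additional dissipation, whatever the size of $D$.

\begin{lem}\label{mult}
There is $K_1\ge1$ such that on $(0,\Tm)$
\[
\frac d{dt}\io F_\e(n_\e)c_\e+\frac1{K_1}\io F_\e(n_\e)^2c_\e\le K_1(\cH_\e+1).
\]
\end{lem}

\begin{proof}
Let $G(s):=\int_0^sF_\e''\sigma_\e$. By \eqref{F}, $|G|\le2F_\e$. The transport terms cancel, and so
\begin{align*}
\frac d{dt}\io Fc={}&\io F(\Delta c-Ff)+\io\nabla(F'c)\cdot J\\
={}&-\io F^2f+\io F\Delta c-\io cF''D|\nabla n|^2-\io F'D\nabla n\cdot\nabla c\\
&+\io F'\sigma\chi|\nabla c|^2-\io G(n)\nabla\cdot(c\chi\nabla c).
\end{align*}
From \eqref{F} and \eqref{De} we have $|F''|\le2/n$ and $nF'^2D\le C(1+F)$. The latter gives
\[
|F'D\nabla n\cdot\nabla c|\le\frac Dn|\nabla n|^2+C(1+F)|\nabla c|^2.
\]
Therefore
\[
\frac d{dt}\io Fc+\io F^2f\le C(\cH+1)+C\io F\big(|\Delta c|+|\nabla c|^2\big).
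\]
Now $F(|\Delta c|+|\nabla c|^2)\le\eta F^2c+C_\eta(|D^2c|^2+|\nabla c|^4)/c$ and $f(c)\ge c/C$. Taking $\eta$ small, we obtain the claim.
\end{proof}

We now include the fluid. Instead of estimating the work of the force, we balance it against the potential energy.

\begin{lem}\label{energy}
For $0<T<\Tm$ we have
\begin{gather}
\sup_{t\le T}\io\Big(n_\e\ln^+n_\e+\frac{|\nabla c_\e|^2}{c_\e}+|u_\e|^2\Big)\le C(T+1),\label{E1}\\
\int_0^T\cH_\e+\iq\Big(F_\e(n_\e)^2c_\e+|\nabla u_\e|^2+|J_\e|\Big)\le C(T+1).\label{E2}
\end{gather}
\end{lem}

\begin{proof}
Test the third equation of \eqref{R} by $u$ and the first by $\Phi$. The term $\io nu\cdot\nabla\Phi$ appears in both identities, and subtraction gives
\begin{equation}\label{pot}
\frac d{dt}\Big\{\frac12\io|u|^2-\io n\Phi\Big\}+\io|\nabla u|^2=-\io J\cdot\nabla\Phi.
\end{equation}
Let $\mathcal G:=\cH+\io F^2c$. By \eqref{F}, \eqref{De} and \eqref{basic},
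\begin{equation}\label{J}
\io|J|\le\Big(\io\frac Dn|\nabla n|^2\Big)^{\frac12}\Big(\io nD\Big)^{\frac12}+C\Big(\io F^2c\Big)^{\frac12}\Big(\io\frac{|\nabla c|^4}{c^3}\Big)^{\frac14}\le C(1+\mathcal G)^{\frac34}.
\end{equation}
Set $\delta:=1/(2KK_1)$ and
\[
y:=\mathcal E+\delta\io Fc+K\io|u|^2-2K\io n\Phi.
\]
Lemmas \ref{ent} and \ref{mult}, together with \eqref{pot} and \eqref{J}, yield
\[
y'+\frac1{2K}\cH+\frac\delta{K_1}\io F^2c+K\io|\nabla u|^2\le C(1+\mathcal G)^{\frac34}.
\]
Young's inequality absorbs the right-hand side, up to a constant. We integrate in time, and use \eqref{init}, $s\ln s\ge-1/e$ and $|\io n\Phi|\le C$.
\end{proof}

\section{Global existence for the regularized problem}

\begin{lem}
For every $\e\in(0,1)$ we have $\Tm=\infty$.
\end{lem}

\begin{proof}
Suppose that $\Tm<\infty$. All bounds in this proof refer to the interval $(\frac12\Tm,\Tm)$ and may depend on $\e$. By \eqref{E1}, $\|\nabla c\|_2$ and $\|u\|_2$ are bounded. Since $\sigma_\e$ is bounded and $\inf D_\e>0$, testing the first equation by $n$ bounds $\|n\|_2$.

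The embedding $D(A)\hookrightarrow L^\infty(\Omega)$ bounds $\|Y_\e u\|_\infty$. Testing the third equation by $Au$ then bounds $\|\nabla u\|_2$. Thus $u_t+Au$ is bounded in $L^2(\Omega)$, and the variation-of-constants formula bounds $\|A^{4/5}u\|_2$, hence also $\|u\|_\infty$.

It follows that $|c_t-\Delta c|\le C(1+|\nabla c|)$. The estimate $\|\nabla e^{t\Delta}h\|_\infty\le Ct^{-1/2}\|h\|_\infty$ and the singular Gronwall lemma bound $\|\nabla c\|_\infty$. The first equation is now uniformly parabolic with bounded drift in divergence form, so Moser iteration \cite{Ali} bounds $\|n\|_\infty$. This contradicts Lemma \ref{local}.
\end{proof}

\section{Further $\e$-independent estimates}

Fix $T>0$. We first study the region where $n_\e$ is large. For $k\ge1$, let $\mathcal B_k$ be the set of smooth convex functions $\beta$ on $[0,\infty)$ with $\beta=0$ on $[0,k]$ and $\beta'=1$ on $[2k,\infty)$. They satisfy $(s-2k)_+\le\beta(s)\le(s-k)_+$. For $\beta\in\mathcal B_k$ let $R_\e(s):=\int_0^s\beta''\sigma_\e$. As $F_\e'$ decreases,
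\begin{equation}\label{Rb}
0\le R_\e(s)\le2kF_\e'(k)\one_{\{s>k\}}\le2\min\{k,F_\e(s)\}\one_{\{s>k\}}.
\end{equation}
The first equation in \eqref{R} gives
\begin{equation}\label{ren}
\partial_t\beta(n_\e)+\nabla\cdot\big(\beta(n_\e)u_\e+\beta'(n_\e)J_\e\big)+\beta''(n_\e)D_\e(n_\e)|\nabla n_\e|^2=\nabla R_\e(n_\e)\cdot\chi(c_\e)\nabla c_\e.
\end{equation}
Let $h_\e:=|\nabla\cdot(\chi(c_\e)\nabla c_\e)|$. By \eqref{E2},
\begin{equation}\label{h}
\iq h_\e^2/c_\e\le C_T.
\end{equation}
Integrating \eqref{ren}, we find for $t\le T$
\begin{equation}\label{level}
\io\beta(n_\e(t))+\int_0^t\!\!\io\beta''(n_\e)D_\e(n_\e)|\nabla n_\e|^2\le\io(n_{0\e}-k)_++\iq R_\e(n_\e)h_\e.
\end{equation}

The next lemma is stronger than the $L\log L$ bound in \eqref{E1}, because the supremum in time is taken separately at each level.

\begin{lem}\label{tail}
The function $\mu_\e(k):=\sup_{t\le T}\io(n_\e(t)-2k)_+$ satisfies $\int_1^\infty\mu_\e(k)\frac{dk}k\le C_T$.
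\end{lem}

\begin{proof}
By \eqref{level} and \eqref{Rb},
\[
\mu(k)\le\io(n_{0\e}-k)_++2kF_\e'(k)\iq h\one_{\{n>k\}}.
\]
We integrate against $dk/k$ and obtain
\[
\int_1^\infty\mu(k)\frac{dk}k\le\io n_{0\e}\ln^+n_{0\e}+2\iq Fh.
\]
Since $Fh\le F^2c+h^2/c$, the claim follows from \eqref{init}, \eqref{E2} and \eqref{h}.
\end{proof}

Let $v_\e$ be the part of the velocity which is generated directly by the force, that is,
\begin{equation}\label{v}
v_{\e t}+Av_\e=\mathcal P(n_\e\nabla\Phi_\e),\qquad v_\e(0)=0.
\end{equation}
By maximal regularity, $v_\e\in W^{1,2}(0,T;L^2_\sigma(\Omega))\cap L^2(0,T;D(A))$. We measure it in the norm
\[
\|v\|_*:=\|v\|_3+\sup_{y\in\Omega}\io\frac{|v(x)|}{|x-y|^2}\,dx.
\]

\begin{lem}\label{vlem}
We have $\sup_{t\le T}\|v_\e(t)\|_*+\iq|\nabla v_\e|^2\le C_T$.
\end{lem}

\begin{proof}
Splitting the integral at $|x-y|=r$, we see that
\[
\io\frac{|\zeta(x)|}{|x-y|^2}\,dx\le C\big(r^{\frac12}\|\zeta\|_6+r^{-\frac12}\|\zeta\|_2\big)\quad\mbox{for all }r>0.
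\]
Hence $\|\zeta\|_*\le C\|\zeta\|_2^{1/2}\|A^{1/2}\zeta\|_2^{1/2}$ for $\zeta\in V$. Agmon's inequality $\|\zeta\|_\infty\le C\|A^{1/2}\zeta\|_2^{1/2}\|A\zeta\|_2^{1/2}$ shows that $e^{-sA}$ maps $L^2_\sigma$ to $L^\infty$ with norm at most $Cs^{-3/4}$. By duality, $\|e^{-sA}\mathcal PH\|_2\le Cs^{-3/4}\|H\|_1$ for $H\in L^2(\Omega)$. With the semigroup property these estimates give
\[
\|e^{-sA}\mathcal PH\|_*\le C\min\big\{s^{-\frac14}\|H\|_2,\ s^{-1}\|H\|_1\big\}.
\]
In the formula $v(t)=\int_0^te^{-sA}\mathcal P(n(t-s)\nabla\Phi)\,ds$ we write $n=(n-2k)_++\min\{n,2k\}$ with $k=T/s$. Since $\|\min\{n,2k\}\|_2^2\le2k\|n\|_1$, Lemma \ref{tail} yields
\[
\|v(t)\|_*\le C\int_0^T\mu\Big(\frac Ts\Big)\frac{ds}s+C_T\int_0^Ts^{-\frac34}\,ds\le C_T.
\]

The difference $w:=u-v$ solves $w_t+Aw=-\kappa\mathcal P(Y_\e u\cdot\nabla)u$ with $w(0)=u_{0\e}$. We have $\io(Y_\e u\cdot\nabla)u\cdot u=0$ and $\|Y_\e u\|_6\le C\|A^{1/2}Y_\e u\|_2\le C\|\nabla u\|_2$. Therefore
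\[
\frac12\frac d{dt}\|w\|_2^2+\|\nabla w\|_2^2=\kappa\io(Y_\e u\cdot\nabla)u\cdot v\le C\|\nabla u\|_2^2\|v\|_3.
\]
By \eqref{E2}, $\nabla w$ is bounded in $L^2(Q_T)$, and hence so is $\nabla v$.
\end{proof}

\section{Integrability of the transport flux}

In this section $\Phi\in C^1(\bar\Omega)$, and a point $x_0\in\bar\Omega\setminus\Sigma$ is fixed. Constants may depend on $x_0$. We denote by $d$ the signed distance to $\partial\Omega$, positive in $\Omega$, and by $B_r(x)$ the open ball of radius $r$ about $x$, with $B_r:=B_r(0)$.

We begin by constructing a solenoidal kernel whose singular part points along $\nabla\Phi$ and whose support stays away from the wall.

\begin{lem}\label{kernel}
There exist $\rho,\e_0,\gamma,\theta\in(0,1)$ and an $\R^3$-valued kernel $\Gamma(x,y)$, defined for $y\in U:=\Omega\cap B_\rho(x_0)$ and $x\ne y$, with the following properties. The field $\Gamma(\cdot,y)\in W^{1,1}(\R^3)$ is solenoidal, and on its support
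\begin{equation}\label{G1}
d(x)\ge\frac\gamma4\big(d(y)+|x-y|\big).
\end{equation}
The kernel is locally Lipschitz off the diagonal, and
\begin{equation}\label{G2}
|\Gamma|\le\frac C{|x-y|},\qquad|\nabla_y\Gamma|\le\frac C{|x-y|^2},\qquad|\nabla_x\Gamma|\le\frac{C\,d(y)}{|x-y|^2(d(y)+|x-y|)}.
\end{equation}
For $\e<\e_0$ and $x\in\Omega$,
\begin{equation}\label{G3}
\nabla\Phi_\e(x)\cdot\Gamma(x,y)\ge\frac{\one_{\{|x-y|<\theta d(y)/8\}}}{C|x-y|}-C.
\end{equation}
\end{lem}

\begin{proof}
\emph{Step 1: two directions.} There are unit vectors $a,b$ with
\[
a\cdot\nabla\Phi(x_0)>0>b\cdot\nabla\Phi(x_0)
\]
which both point strictly into $\Omega$ if $x_0\in\partial\Omega$. Indeed, in the boundary case the tangential part of $\nabla\Phi(x_0)$ is nonzero, and we tilt this vector and its negative slightly inward. For small $\tau\in(0,\frac12)$ let $S_a$ be the convex hull of $\{0\}\cup\bar B_\tau(a)$. Define $S_b$ likewise, and let $S\subset B_2$ be the convex hull of $S_a\cup S_b$. We can fix $\tau$, then $\gamma$, and then $\rho$ and $\e_0$, so small that
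\begin{equation}\label{cone}
\nabla\Phi_\e(x)\cdot z\ge\gamma|z|\quad\mbox{for }z\in S_a,\qquad\nabla\Phi_\e(x)\cdot z\le-\gamma|z|\quad\mbox{for }z\in S_b
\end{equation}
whenever $x\in\Omega\cap B_{4\rho}(x_0)$ and $\e<\e_0$, and that
\begin{equation}\label{inside}
d(y+z)\ge\gamma\big(d(y)+|z|\big)\quad\mbox{for }y\in U,\ z\in\rho S.
\end{equation}
For $x_0\in\Omega$, \eqref{inside} is clear when $\rho\le d(x_0)/9$ and $\gamma\le\frac12$. For $x_0\in\partial\Omega$, it holds because $\nabla d\cdot z\ge\gamma|z|$ near $x_0$ for all $z\in S$. Finally, choose $\theta\le\gamma/2$ such that $\ell(y):=\theta d(y)\le\rho$ on $U$.

\emph{Step 2: a closed flow through the origin.} Take $0\le\omega\in C_0^\infty(B_\tau)$ with $\int\omega=1$, and put
\[
W_a(z):=z\int_1^\infty\omega(tz-a)t^2\,dt,\qquad W_{ab}(z):=(b-a)\int_0^1\omega\big(z-a-t(b-a)\big)\,dt.
\]
Define $W_b$ in the same way as $W_a$. The field $W_a$ is Bogovskii's kernel \cite{Bog}. It is supported in $S_a$, smooth away from $0$, and nontrivial and homogeneous of degree $-2$ in $B_{1/2}$. The field $W_{ab}$ is smooth and supported in $S$. For smooth $\phi$, a change of variables gives
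\[
\int W_a\cdot\nabla\phi=\int\omega(\xi)\big(\phi(\xi+a)-\phi(0)\big)\,d\xi,\qquad\int W_{ab}\cdot\nabla\phi=\int\omega(\xi)\big(\phi(\xi+b)-\phi(\xi+a)\big)\,d\xi.
\]
Hence $W(z):=(W_a+W_{ab}-W_b)(z/\rho)$ is solenoidal in $\R^3$. It is supported in $\rho S$, and $|\nabla^jW(z)|\le C|z|^{-2-j}$ for $j=0,1$ and $z\neq 0$. Since $W_a(z)$ and $W_b(z)$ are nonnegative multiples of $z$, \eqref{cone} implies
\begin{equation}\label{sign}
\nabla\Phi_\e(x)\cdot W(z)\ge\gamma|W_a(z/\rho)|-C\quad\mbox{for }x\in\Omega\cap B_{4\rho}(x_0),\ z\ne0.
\end{equation}

\emph{Step 3: superposition of scales.} Let $0\le\varphi\in C_0^\infty(B_1)$ have integral one and be positive on $\bar B_{1/2}$. Set $W^s:=s^{-3}\varphi(\cdot/s)*W$ and
\[
\Gamma(x,y):=\int_0^{\ell(y)}W^s(x-y)\,ds.
\]
Considering $|z|\le2s$ and $|z|>2s$ separately, we get $|\nabla^jW^s(z)|\le C(s+|z|)^{-2-j}$ for $j=0,1$. Since $\ell$ is Lipschitz, integration in $s$ gives \eqref{G2}.

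A point in the support of $\Gamma(\cdot,y)$ has the form $x=y+z+\xi$ with $z\in\rho S$ and $|\xi|\le\ell(y)$. Thus $x\in B_{4\rho}(x_0)$, and \eqref{inside} gives $d(x)\ge\frac\gamma2(d(y)+|z|)$. This implies \eqref{G1}.

By homogeneity, $\int_{B_{s/4}}|W_a(z/\rho)|\,dz\ge s/C$ for $s\le\rho$. So \eqref{sign} yields
\[
\nabla\Phi_\e(x)\cdot W^s(z)\ge C^{-1}s^{-2}\one_{\{|z|\le s/4\}}-C\quad\mbox{for }x\in\Omega\cap B_{4\rho}(x_0).
\]
As $\int_{4r}^\ell s^{-2}\,ds\ge\frac1{8r}$ for $r\le\ell/8$, we obtain \eqref{G3}.
\end{proof}

Let $\lambda:=\theta/32$. For a bounded measurable function $q\ge0$ which vanishes outside $U$, define
\[
\psi_q(x):=\int_U\Gamma(x,y)q(y)\,dy,\qquad p_q(x):=\int_{\{y\in U:\,|x-y|<\lambda d(y)\}}\frac{q(y)}{|x-y|^2}\,dy.
\]
The quantity $\|p_q\|_2$ will play the role of the $W^{-1,2}$ norm of $q$.

\begin{lem}\label{static}
We have $\psi_q\in V$ and
\begin{align}
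\|\nabla\psi_q\|_2&\le C\|p_q\|_2,\label{S1}\\
\io q|\zeta|&\le C\|p_q\|_2\|\nabla\zeta\|_2&&\mbox{for all }\zeta\in W_0^{1,2}(\Omega),\label{S2}\\
\|p_q\|_2^2&\le C\io n\nabla\Phi_\e\cdot\psi_q+C\|n\|_1^2&&\mbox{for all }n\in L^1(\Omega)\mbox{ with }n\ge q,\ \e<\e_0.\label{S3}
\end{align}
\end{lem}

\begin{proof}
In the integral for $\nabla\psi_q(x)$, the points $y$ with $|x-y|<\lambda d(y)$ contribute at most $Cp_q(x)$. For the others, \eqref{G2} and $d(x)\le d(y)+|x-y|$ give $|\nabla_x\Gamma|\le Cd(y)/d(x)^3$. By \eqref{G1}, only the set
\[
N_x:=\{y\in U:\ d(y)+|x-y|\le r(x)\},\qquad r(x):=4d(x)/\gamma,
\]
contributes. For $y\in N_x$, the ball $B_{\lambda d(y)}(y)$ lies in $B_{r(x)}(x)$, and the integral of $|\cdot-y|^{-2}$ over it equals $4\pi\lambda d(y)$. By Fubini's theorem,
\[
4\pi\lambda\int_{N_x}d(y)q(y)\,dy\le\int_{B_{r(x)}(x)}p_q.
\]
Thus $|\nabla\psi_q|\le C(p_q+\mathcal Mp_q)$, where $\mathcal M$ is the Hardy--Littlewood maximal operator. This proves \eqref{S1}. If $q$ is replaced by $q\one_{\{d>1/j\}}$, the corresponding field is solenoidal and compactly supported in $\Omega$. By \eqref{S1} and dominated convergence it tends to $\psi_q$ in $W^{1,2}$ as $j\to\infty$. Hence $\psi_q\in V$.

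The usual potential estimate on the ball $B_{\lambda d(y)}(y)$ gives, for a.e.\ $y$,
\[
|\zeta(y)|\le C\int_{B_{\lambda d(y)}(y)}\Big(|\nabla\zeta(x)|+\frac{|\zeta(x)|}{d(x)}\Big)\frac{dx}{|x-y|^2}.
\]
Multiplying by $q(y)$ and integrating, we get $\io q|\zeta|\le C\io p_q(|\nabla\zeta|+|\zeta|/d)$. Hardy's inequality $\|\zeta/d\|_2\le C\|\nabla\zeta\|_2$ yields \eqref{S2}.

If the balls $B_{\lambda d(y)}(y)$ and $B_{\lambda d(y')}(y')$ meet, then $|y-y'|<4\lambda d(y)=\theta d(y)/8$. Moreover, $\int_{\R^3}|x-y|^{-2}|x-y'|^{-2}\,dx=C|y-y'|^{-1}$. Therefore
\[
\|p_q\|_2^2\le C\iint_{\{|y-y'|<\theta d(y)/8\}}\frac{q(y')q(y)}{|y-y'|}\,dy'\,dy.
\]
Since $0\le q\le n$, \eqref{S3} now follows from \eqref{G3}.
\end{proof}

We can now prove the main estimate of this section.

\begin{lem}\label{flux}
For $\e<\e_0$ and $T>0$ we have $\int_0^T\int_{\Omega\cap B_{\rho/2}(x_0)}n_\e|u_\e|\le C_T$.
\end{lem}

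\begin{proof}
Put $I(r):=1+\int_0^T\int_{\Omega\cap B_r(x_0)}n|u|$, which is finite for each fixed $\e$. Let $\frac\rho2\le r<r'\le\rho$. Choose $\eta\in C_0^\infty(B_{r'}(x_0))$ with $0\le\eta\le1$, $\eta=1$ on $B_r(x_0)$ and $|\nabla\eta|\le C/(r'-r)$. Let $\psi(t)$ and $p(t)$ be the functions associated with $q=\eta n(t)$. Then $\psi\in C^0([0,T];V)\cap C^1((0,T];V)$, and testing \eqref{v} by $\psi$ gives
\begin{equation}\label{test}
\io n\nabla\Phi_\e\cdot\psi=\frac d{dt}\io v\cdot\psi-\io v\cdot\psi_t+\io\nabla v:\nabla\psi.
\end{equation}
Define $Z(y,t):=\io\Gamma(x,y)\cdot v(x,t)\,dx$. By \eqref{G2} and Lemma \ref{vlem},
\[
|Z|+|\nabla Z|\le C\|v(t)\|_*\le C_T\quad\mbox{in }U\times(0,T).
\]
It follows that $|\io v\cdot\psi|=|\io\eta Zn|\le C_T$. Furthermore, the first equation in \eqref{R} and the boundary conditions give
\[
\io v\cdot\psi_t=\io\eta Zn_t=\io(nu+J)\cdot\nabla(\eta Z).
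\]
We integrate \eqref{test} in time and use \eqref{S3}, \eqref{S1}, \eqref{E2} and Lemma \ref{vlem}. The result is
\[
\int_0^T\|p\|_2^2\le C_T\frac{I(r')}{r'-r}+C_T\Big(\int_0^T\|p\|_2^2\Big)^{\frac12},
\]
and the last term can be absorbed. By \eqref{S2} and \eqref{E2},
\[
I(r)\le1+C\Big(\int_0^T\|p\|_2^2\Big)^{\frac12}\Big(\iq|\nabla u|^2\Big)^{\frac12}\le C_T\Big(\frac{I(r')}{r'-r}\Big)^{\frac12}.
\]
With $r_j:=\rho(1-2^{-j-1})$ this reads $I(r_j)\le C_T2^{j/2}I(r_{j+1})^{1/2}$, where we may take $C_T\ge1$. Hence, for every $N$,
\[
I(\rho/2)\le I(\rho)^{2^{-N}}\prod_{j=0}^\infty\big(C_T2^{j/2}\big)^{2^{-j}}.
\]
The product converges and does not depend on $\e$. Letting $N\to\infty$ completes the proof.
\end{proof}

\section{Global solutions of (\ref{CNS})--(\ref{bc})}

Let $\mathcal D(s):=\int_0^sD$, which is finite by \eqref{D}. We interpret $D(n)\nabla n$ as $\nabla\mathcal D(n)$. Double integrals without a domain are over $\Omega\times(0,\infty)$.

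\begin{defn}\label{def}
A \emph{global weak solution with truncated transport} is a triple $(n,c,u)$ with $n\ge0$ and $0\le c\in L^\infty(\Omega\times(0,\infty))$ such that, for all $T>0$,
\[
n,\ n\chi(c)\nabla c\in L^1(Q_T),\qquad\mathcal D(n),\ c\in L^1(0,T;W^{1,1}(\Omega)),\qquad u\in L^2(0,T;V),
\]
and such that
\begin{align}
-\iint n\phi_t-\io n_0\phi(0)&=\lim_{k\to\infty}\iint\min\{n,k\}u\cdot\nabla\phi-\iint\big(\nabla\mathcal D(n)-n\chi(c)\nabla c\big)\cdot\nabla\phi,\label{W1}\\
-\iint c\phi_t-\io c_0\phi(0)&=\iint cu\cdot\nabla\phi-\iint\nabla c\cdot\nabla\phi-\iint nf(c)\phi,\label{W2}\\
-\iint u\cdot\zeta_t-\io u_0\cdot\zeta(0)&=\kappa\iint u\otimes u:\nabla\zeta-\iint\nabla u:\nabla\zeta+\iint n\nabla\Phi\cdot\zeta\label{W3}
\end{align}
for all $\phi\in C_0^\infty(\bar\Omega\times[0,\infty))$ and all solenoidal $\zeta\in C_0^\infty(\Omega\times[0,\infty);\R^3)$. The existence of the limit in \eqref{W1} is part of the requirement. If moreover $nu\in L^1(Q_T)$ for all $T$, then $(n,c,u)$ is a \emph{global weak solution}.
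\end{defn}

By dominated convergence, the limit in \eqref{W1} equals $\iint nu\cdot\nabla\phi$ whenever $nu$ is integrable on the support of $\nabla\phi$.

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Step 1: compactness.} Fix $T>0$. By \eqref{E1}, the family $(n_\e)$ is uniformly integrable on $Q_T$. So is $(D_\e(n_\e)\nabla n_\e)$, since \eqref{De} and \eqref{E2} give, for measurable $E\subset Q_T$,
\[
\iint_ED_\e(n_\e)|\nabla n_\e|\le C_T\Big(\iint_E(1+n_\e)\Big)^{\frac12}.
\]
Also, $F_\e(n_\e)|\nabla c_\e|=F_\e(n_\e)\sqrt{c_\e}\cdot|\nabla c_\e|/\sqrt{c_\e}$ is bounded in $L^{4/3}(Q_T)$. In particular, $(J_\e)$ is uniformly integrable.

Let $\vartheta\in C_0^\infty((0,\infty))$. On its support, $D_\e$ lies between positive constants which do not depend on $\e$. By \eqref{E2}, $\vartheta(n_\e)$ is bounded in $L^2(0,T;W^{1,2}(\Omega))$, and
\[
\partial_t\vartheta(n_\e)=-\nabla\cdot\big(\vartheta(n_\e)u_\e+\vartheta'(n_\e)J_\e\big)+\vartheta''(n_\e)\nabla n_\e\cdot J_\e
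\]
is bounded in $L^1(0,T;(W^{3,2}(\Omega))^*)$. The Aubin--Lions lemma \cite{Simon} shows that $(\vartheta(n_\e))$ is precompact in $L^2(Q_T)$. If $0\le\vartheta(s)\le s$, with $\vartheta(s)=s$ on $[1/j,j]$, then
\[
\|n_\e-\vartheta(n_\e)\|_{L^1(Q_T)}\le\frac{|Q_T|}j+\frac{C_T}{\ln j}.
\]
Hence $(n_\e)$ is precompact in $L^1(Q_T)$.

By Lemma \ref{energy}, $c_\e$ is bounded in $L^2(0,T;W^{2,2}(\Omega))$ and $c_{\e t}$ in $L^{4/3}(Q_T)$. Likewise, $u_\e$ is bounded in $L^2(0,T;V)$ and $u_{\e t}$ in $L^2(0,T;D(A)^*)$; here we use $L^1(\Omega)\hookrightarrow D(A)^*$. The Aubin--Lions lemma and a diagonal argument provide a sequence $\e\to0$ along which, for all $T$,
\[
n_\e\to n\ \mbox{ in }L^1(Q_T),\qquad c_\e\to c\ \mbox{ in }L^2(0,T;W^{1,2}(\Omega)),\qquad u_\e\to u\ \mbox{ in }L^2(Q_T).
\]
We may assume that $n_\e,c_\e,\nabla c_\e,u_\e$ converge a.e., and that $\nabla u_\e\rightharpoonup\nabla u$ in $L^2(Q_T)$. Conservation of mass and the regularity properties displayed in the theorem follow from \eqref{basic}, Lemma \ref{energy} and lower semicontinuity.

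By Vitali's theorem,
\[
\sigma_\e(n_\e)\chi(c_\e)\nabla c_\e\to n\chi(c)\nabla c,\qquad F_\e(n_\e)f(c_\e)\to nf(c),\qquad n_\e\nabla\Phi_\e\to n\nabla\Phi
\]
in $L^1(Q_T)$. As $Y_\e u_\e\to u$ in $L^2(Q_T)$, we obtain \eqref{W2} and \eqref{W3}.

By \eqref{De}, the primitives $\mathcal D_\e(s):=\int_0^sD_\e$ converge to $\mathcal D$ locally uniformly on $[0,\infty)$, and $\mathcal D_\e(s)\le C(1+s)$. Thus $\mathcal D_\e(n_\e)\to\mathcal D(n)$ in $L^1(Q_T)$. The gradients are uniformly integrable, so they converge weakly in $L^1(Q_T)$. Consequently
\[
J_\e\rightharpoonup J:=-\nabla\mathcal D(n)+n\chi(c)\nabla c\quad\mbox{in }L^1(Q_T).
\]

\emph{Step 2: the identity \eqref{W1}.} Let $\phi$ be a test function which vanishes for $t\ge T$, and let $\beta\in\mathcal B_k$. We test \eqref{ren} by $\phi$ and integrate by parts in the term containing $R_\e$. Using \eqref{Rb}, \eqref{h} and \eqref{level}, we find
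\begin{align*}
\Big|\iint\beta(n_\e)u_\e\cdot\nabla\phi\Big|\le C_{\phi,T}\Big\{&\io(n_{0\e}-k)_++\iint_{Q_T\cap\{n_\e>k\}}\big(n_\e+|J_\e|+F_\e(n_\e)|\nabla c_\e|\big)\\
&+\Big(k^2\iq c_\e\one_{\{n_\e>k\}}\Big)^{\frac12}\Big\}.
\end{align*}
The set $Q_T\cap\{n_\e>k\}$ has measure at most $C_T/k$. By uniform integrability, the first two terms in the braces tend to zero as $k\to\infty$, uniformly in $\e$. For the third, a.e.\ convergence and $c_\e\le M$ give
\[
\limsup_{\e\to0}\,k^2\iq c_\e\one_{\{n_\e>k\}}\le\iint_{Q_T\cap\{n\ge k\}}n^2c,
\]
and this tends to zero as $k\to\infty$. So there are numbers $\delta_k\to0$, independent of the choice of $\beta\in\mathcal B_k$, such that
\[
\limsup_{\e\to0}\Big|\iint\beta(n_\e)u_\e\cdot\nabla\phi\Big|\le\delta_k.
\]
Now test the first equation of \eqref{R} by $\phi$, and split $n_\e u_\e=(n_\e-\beta(n_\e))u_\e+\beta(n_\e)u_\e$. The function $s-\beta(s)$ is bounded, so we may let $\e\to0$ and get
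\[
\Big|\iint n\phi_t+\io n_0\phi(0)+\iint J\cdot\nabla\phi+\iint(n-\beta(n))u\cdot\nabla\phi\Big|\le\delta_k.
\]
The function $(s-k)_+$ is a uniform limit of elements of $\mathcal B_k$. Hence the same inequality holds with $\min\{n,k\}$ in place of $n-\beta(n)$. Letting $k\to\infty$ proves \eqref{W1}.

\emph{Step 3: assertions (i) and (ii).} Assertion (i) follows from Lemma \ref{flux}, Fatou's lemma and a finite covering of $E$.

For (ii), let $0<s_1<s_2$. For small $\e$ we have $D_\e(s)\ge\frac12D_1s^{m-1}$ on $[s_1,s_2]$, and so \eqref{E2} gives
\[
\iq\big|\nabla\min\{\max\{n_\e,s_1\},s_2\}^{\frac m2}\big|^2\le C_T
\]
with $C_T$ independent of $s_1$ and $s_2$. We let $\e\to0$, and then $s_1\to0$ and $s_2\to\infty$. This shows that $n^{m/2}\in L^2(0,T;W^{1,2}(\Omega))$, and hence $\|n\|_{3m}^m\in L^1(0,T)$. If $m\ge\frac23$, interpolation with the conserved mass yields
\[
\|n\|_{6/5}^2\le C\|n\|_{3m}^{\frac m{3m-1}}\le C\big(1+\|n\|_{3m}^m\big).
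\]
Thus $n\in L^2(0,T;L^{6/5}(\Omega))$. Since $u\in L^2(0,T;L^6(\Omega))$, we conclude that $nu\in L^1(Q_T)$.
\end{proof}

\end{document}
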